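\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\sCM}{\underline{\mathrm{CM}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Gorenstein rings of finite $\CM_+$-representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Gorenstein local ring which is not an isolated singularity.
Suppose that only finitely many indecomposable maximal Cohen--Macaulay
$R$-modules fail to be locally free on the punctured spectrum. We prove
that $R$ is a hypersurface, and that $R$ has countable Cohen--Macaulay
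type if it is complete. The first statement answers a question of
Kobayashi, Lyle and Takahashi, and the second was conjectured by them.
For complete rings containing a field of characteristic not $2$ we obtain
a classification: exactly the singularities of type $A_\infty$ and
$D_\infty$ occur.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In \cite{KLT}, T. Kobayashi, J. Lyle and R. Takahashi introduced a notion
of finite representation type which is adapted to non-isolated
singularities. The classical notion is of no use here: by a theorem of
M. Auslander \cite{Aus}, a complete Cohen--Macaulay local ring with finitely
many indecomposable maximal Cohen--Macaulay (MCM) modules is an isolated
singularity. One therefore counts only those indecomposable MCM modules
which are \emph{not} locally free on the punctured spectrum. If there are
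finitely many, the ring is said to have finite $\CM_+$-type.

The basic examples are the hypersurfaces $A_\infty$ and $D_\infty$, with
equations
$$x^2+z_2^2+\cdots+z_d^2 \qquad\text{and}\qquad x^2y+z_2^2+\cdots+z_d^2$$
in $\mathbb{C}[[x,y,z_2,\ldots,z_d]]$. R.-O. Buchweitz, G.-M. Greuel and
F.-O. Schreyer \cite{BGS} characterized them as the complete complex
hypersurfaces with a countably infinite number of indecomposable MCM
modules. T. Araya, K. Iima and Takahashi \cite{AIT} deduced from the lists
of these modules that both rings have finite $\CM_+$-type.

Kobayashi, Lyle and Takahashi conjectured a converse: a complete Gorenstein
ring of finite $\CM_+$-type which is not an isolated singularity should
have only countably many indecomposable MCM modules
(\cite{KLT}, Conjecture 1.1, $(1)\Rightarrow(2)$). They also asked whether
such a ring, complete or not, has to be a hypersurface
(\cite{KLT}, Question 3.6). For finite type in the classical sense, the
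latter is a theorem of J. Herzog \cite{Herzog}. They solved both problems
for one-dimensional quotients of regular rings. In higher dimension they
answered the question for complete non-normal domains of dimension two, and
they restricted the structure of complete hypersurfaces of finite
$\CM_+$-type which are not domains (\cite{KLT}, Theorems 1.6--1.8). As far
as we know, these are the best results so far. In this note we solve both
problems in all dimensions.

\medskip

We fix the terminology. Let $(R,\m,k)$ be a Cohen--Macaulay local ring. We
write $\CM_0(R)$ for the class of MCM modules $M$ such that $M_\p$ is free
for all primes $\p\neq\m$, and $\CM_+(R)$ for the class of all other MCM
modules. The ring $R$ has
\begin{itemize}
\item[(i)] \emph{finite $\CM_+$-type} if $\CM_+(R)$ contains only finitely
many indecomposable modules, up to isomorphism;
\item[(ii)] \emph{bounded $\CM_+$-type} if there is a bound on the minimal
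numbers of generators of the indecomposable modules in $\CM_+(R)$.
\end{itemize}
Finite, bounded and countable \emph{CM type} are defined in the same way,
using all indecomposable MCM modules.

Our main result is as follows. Its first two parts need only the weaker
condition (ii).

\begin{theorem}\label{thm-main}
Let $R$ be a Gorenstein local ring of bounded $\CM_+$-type which is not an
isolated singularity.
\begin{enumerate}
\item[(a)] The ring $R$ is a hypersurface.
\item[(b)] If $R$ is complete, then every indecomposable MCM module is a
direct summand of the middle term of an exact sequence
$$0\to X\to M\to Y\to 0$$
in which $X$ and $Y$ are indecomposable modules in $\CM_+(R)$. In
particular, $R$ has bounded CM type.
\item[(c)] If $R$ is complete and of finite $\CM_+$-type, then $R$ has
countable CM type.
\end{enumerate}
\end{theorem}

There is no hypothesis on the residue field, and $R$ may have mixed
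characteristic. When $R$ contains a field of characteristic not $2$, we can
list the rings in question.

\begin{theorem}\label{thm-class}
Let $(R,\m,k)$ be a complete Gorenstein local ring of dimension $d$ which
contains a field of characteristic not $2$, and which is not an isolated
singularity. Then $R$ has finite $\CM_+$-type if and only if
$$R\cong k[[x,y,z_2,\ldots,z_d]]/(h+a_2z_2^2+\cdots+a_dz_d^2),$$
where $h=x^2$ or $h=x^2y$, and $a_2,\ldots,a_d\in k\setminus\{0\}$. If $k$
is algebraically closed, this is also equivalent to bounded $\CM_+$-type.
\end{theorem}

Conjecture 1.1 of \cite{KLT} is stated as an equivalence. We show in
\ref{sec-converse} that its other implication, from countable CM type to
finite $\CM_+$-type, fails for countable residue fields. We do not treat
that implication for uncountable residue fields.

\medskip

Our method comes from the work of K. Erdmann and T. Holm \cite{EH} on
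maximal $n$-orthogonal modules for selfinjective algebras. They use the
Auslander--Reiten formula to show that a distinguished finite set of
modules is periodic up to a twist. They then use universal extensions to
build every module from this set, so that all modules have complexity at
most $1$. Here the distinguished modules are the indecomposables in
$\CM_+(R)$. They have complexity at most $1$, and we first pass this bound
on to the residue field. After that, the Auslander--Reiten formula shows
that a universal extension of a distinguished module is again
distinguished, and this ties every other MCM module to two distinguished
ones. For $A_\infty$ and $D_\infty$, sequences as in (b) were found in
\cite{AIT} from the classification of the modules.

\medskip

Throughout, rings are commutative and noetherian, and modules over them are
finitely generated. Unless stated otherwise, $(R,\m,k)$ is a Gorenstein
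local ring of dimension $d$. We call $R$ a hypersurface if its completion
is the quotient of a regular local ring by a principal ideal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background and preliminaries}

\subsection{The stable category}\label{sec-stable}
We refer to \cite{Buch} for the following facts. The stable category
$\sCM(R)$ of MCM modules is triangulated, with suspension
$[1]=\Omega^{-1}$. We denote its morphism modules by $\sHom(-,-)$; they
are finitely generated over $R$. This category is equivalent to the
singularity category of $R$, so every $R$-module, in particular $k$,
defines an object in it. For modules $M,N$ there are natural maps
$$\Ext^n_R(M,N)\to\sHom(M,N[n]),$$
compatible with composition. They are bijective for $n>d$, and for all
$n\ge1$ if $M$ is MCM. If $R$ is complete, then $\sCM(R)$ is a
Krull--Schmidt category, whose indecomposable objects are given by the
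non-free indecomposable MCM modules.

We write $\beta_n(M)=\dim_k\Ext^n_R(M,k)$ for the Betti numbers of $M$.
The module $M$ has \emph{complexity at most $1$} if they are bounded. For
an object $W$ of $\sCM(R)$ we put
$$H^n(W)=\sHom(W,k[n]).$$
A non-free MCM module has infinite projective dimension. Applying this to
the shifts of $W$, we see that if $W\ne0$ then $H^n(W)\neq0$ for all
$n\in\mathbb{Z}$.

\subsection{The classes $\CM_0(R)$ and $\CM_+(R)$}\label{sec-plus}
An MCM module $Z$ lies in $\CM_0(R)$ if and only if it becomes zero in
$\sCM(R_\p)$ for all $\p\ne\m$. Equivalently, some power of $\m$
annihilates $\sHom(Z,Z)$. These objects form a triangulated subcategory of
$\sCM(R)$ which is closed under direct summands and contains $k$.

The class $\CM_+(R)$ is non-empty precisely when $R$ is not an isolated
singularity. Indeed, MCM modules over a regular local ring are free, while
$\Omega^d(R/\p)$ is not free at $\p$ if $R_\p$ is singular.

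On MCM modules without free summands, $\Omega$ is additive and bijective
on isomorphism classes, so it preserves indecomposability \cite{Herzog}.
It therefore permutes the indecomposable modules in $\CM_+(R)$. As
$\beta_n(X)$ is the minimal number of generators of $\Omega^nX$, we
conclude: \emph{if $R$ has bounded $\CM_+$-type, then every indecomposable
module in $\CM_+(R)$ has complexity at most $1$.}

\subsubsection{Two examples}\label{sec-examples}
(1) Let $R=k[[x,y]]/(x^2)$. The indecomposable MCM modules are $R$, the
module $X=R/(x)$, and the ideals $Z_n=(x,y^n)$ for $n\ge1$; see
\cite{BGS}. Only $X$ lies in $\CM_+(R)$. The exact sequences
$0\to X\to Z_n\to X\to0$ illustrate Theorem \ref{thm-main}(b).

\smallskip

(2) Let $R=k[[x,y]]/(x^3)$. All the modules from (1) are indecomposable
MCM modules over this ring as well. They are annihilated by $x^2$, so they
are not free at the prime $(x)$. Hence $R$ does not have finite
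$\CM_+$-type.

\subsection{Auslander--Reiten duality}\label{sec-AR}
Let $R$ be complete and let $D$ be the Matlis duality. For $T\in\CM_0(R)$
and any MCM module $N$ there is an isomorphism
$$\sHom(N,T[d-1])\cong D\sHom(T,N),$$
natural in $N$. This is Auslander's formula (see \cite{Yo}, Lemma 3.10),
together with the fact that $\tau T\cong T[d-2]$ over a Gorenstein ring.
It is essential for us that $N$ is allowed to lie in $\CM_+(R)$.

\subsection{Hypersurfaces}\label{sec-hyper}
Let $R$ be a complete hypersurface. We need three known results.
\begin{enumerate}
\item[(a)] Every object $M$ of $\sCM(R)$ satisfies $M[2]\cong M$
(\cite{Eis}).
\item[(b)] If $\Ext^n_R(M,N)=0$ for all $n\gg0$, then $M$ or $N$ has
finite projective dimension (\cite{AB}, Proposition 5.12).
\item[(c)] If $d\ge2$ and $R$ has bounded CM type, then $R$ has
multiplicity at most $2$ (\cite{Kaw}, Theorem 4.1; see also \cite{LW1}).
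\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reduction to hypersurfaces}

In view of \ref{sec-plus}, part (a) of Theorem \ref{thm-main} is a special
case of the next result.

\begin{theorem}\label{thm-hyper}
Let $R$ be a Gorenstein local ring which is not an isolated singularity.
If every indecomposable module in $\CM_+(R)$ has complexity at most $1$,
then $R$ is a hypersurface.
\end{theorem}

The proof uses one property of the graded algebra $E=\Ext^*_R(k,k)$.
Estimating Betti numbers by means of submodules over this algebra is an
idea of L. Avramov \cite{Av1}.

\begin{lemma}\label{lem-growth}
Suppose that $R$ is not a hypersurface, and let $\eta\in E$ be homogeneous
and non-zero. Then the numbers $\dim_k E^s\eta$, for $s\ge0$, are
unbounded.
\end{lemma}

\begin{proof}
Write $\widehat R=S/J$, where $(S,\mathfrak n)$ is regular and
$J\subseteq\mathfrak n^2$. The algebra $E$ is the universal enveloping
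algebra of a graded Lie algebra $\pi$, it has a Poincar\'e--Birkhoff--Witt
basis, and $\dim_k\pi^2$ is the minimal number of generators of $J$
(\cite{Av2}, Theorem 10.2.1 and Corollary 7.1.5). Since $J$ is not
principal, we can choose linearly independent elements
$\chi_1,\chi_2\in\pi^2$.

Filter $E$ by the length of products of elements of $\pi$. The associated
graded algebra is the tensor product of the exterior algebra on
$\pi^{\mathrm{odd}}$ and the polynomial algebra on $\pi^{\mathrm{even}}$.
It is therefore a free module over the polynomial ring $k[\chi_1,\chi_2]$.
Consequently the elements
$$\chi_1^i\chi_2^{j-i}\eta\in E^{2j}\eta\qquad(0\le i\le j)$$
have linearly independent leading terms, all of the same filtration degree.
This gives $\dim_kE^{2j}\eta\ge j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hyper}]
Assume that $R$ is not a hypersurface. For each indecomposable module $X$
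in $\CM_+(R)$, the number $\limsup_n\beta_n(X)$ is a non-negative integer.
Such modules exist, and we choose $X$ so that this integer is as small as
possible.

By \ref{sec-stable} there is a non-zero morphism $\xi:X\to k$ in
$\sCM(R)$. Complete it to a triangle
$$N\xrightarrow{\ i\ }X\xrightarrow{\ \xi\ }k\xrightarrow{\ w\ }N[1],$$
where $N$ is an MCM module. If $N$ were in $\CM_0(R)$ then so would be $X$,
by \ref{sec-plus}. Hence $N$ has an indecomposable direct summand
$Y\in\CM_+(R)$. Let $j:Y\to N$ and $q:N\to Y$ be the inclusion and the
projection, and put $v=ij:Y\to X$.

We claim that $H^n(v):H^n(X)\to H^n(Y)$ is surjective for $n>d$. Given
$\alpha\in H^n(Y)$, consider
$$\eta=(\alpha q)[1]\circ w\ \in\ \sHom(k,k[n+1])=E^{n+1}.$$
For every $s\ge0$, the space $E^s\eta$ lies in the image of the linear map
$$H^{n+s}(Y)\to E^{n+s+1},\qquad\gamma\mapsto(\gamma q)[1]\circ w.$$
So $\dim_kE^s\eta\le\beta_{n+s}(Y)$, and these numbers are bounded by
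hypothesis. Lemma \ref{lem-growth} forces $\eta=0$. The triangle now shows
that $\alpha q=\alpha'i$ for some $\alpha'\in H^n(X)$. Then
$\alpha=\alpha qj=\alpha'v$, which proves the claim.

Next, take a triangle $Y\xrightarrow{v}X\to W\to Y[1]$. As $\xi v=0$ and
$\xi\ne0$, the morphism $v$ is not invertible, so $W\neq0$. By the claim,
the sequences
$$0\to H^n(W)\to H^n(X)\to H^n(Y)\to0$$
are exact for $n>d+1$. Their first terms are non-zero by \ref{sec-stable}.
Thus $\beta_n(Y)\le\beta_n(X)-1$ for all $n>d+1$, which contradicts the
choice of $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bounded and countable type}

\subsection{Universal extensions}
Let $R$ be complete, and let $T$ and $V$ be objects of $\sCM(R)$. We write
$\add(T)$ for the class of direct summands of finite direct sums of copies
of $T$. A set of generators of the $R$-module $\sHom(T,V[1])$ defines a
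morphism $T^r\to V[1]$ through which every morphism from $\add(T)$ to
$V[1]$ factors. Since $\sCM(R)$ is a Krull--Schmidt category, we can pass
to a summand $T'$ of $T^r$ and obtain a morphism $\delta:T'\to V[1]$ which
still has this property and is \emph{right minimal}. That is, every
endomorphism $s$ of $T'$ with $\delta s=\delta$ is invertible. We call the
triangle
$$V\xrightarrow{\ u\ }U\xrightarrow{\ p\ }T'\xrightarrow{\ \delta\ }V[1]
\leqno{(*)}$$
the \emph{universal extension} of $V$ by $T$.

This is the minimal version of the construction of K. Bongartz \cite{Bon}
which is used in \cite{EH}. There $T$ has no self-extensions. We ask
instead that $T$ be invariant under the suspension. Constructions of this
kind, for subcategories invariant under the Auslander--Reiten translation,
are known from the theory of mutation and of triangulated quotient
categories; see \cite{IY} and \cite{Jor}. We include a proof, since the
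morphism modules of $\sCM(R)$ need not have finite length.

\begin{lemma}\label{lem-universal}
Let $R$ be a complete hypersurface. Let $T\in\CM_0(R)$ be a non-zero object
of $\sCM(R)$ with $T[1]\cong T$, and let $V\in\CM_+(R)$ be indecomposable.
Then the universal extension $(*)$ has the following properties.
\begin{enumerate}
\item[(a)] The maps $\sHom(T,u)$ and $\sHom(u,T)$ are zero.
\item[(b)] The object $T'$ is non-zero.
\item[(c)] The object $U$ is indecomposable and lies in $\CM_+(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\sHom(T,\delta)$ is surjective, so $\sHom(T,u[1])=0$. Since
$T[1]\cong T$, we get $\sHom(T,u)=0$. The duality \ref{sec-AR} turns this
into $\sHom(u,T[d-1])=0$, and $T[d-1]\cong T$.

(b) If $T'=0$ then $\sHom(T,V[1])=0$. As $T[1]\cong T$, it follows that
$\Ext^n_R(T,V)=0$ for all $n\ge1$. This contradicts \ref{sec-hyper}(b),
because $T$ and $V$ are non-free MCM modules.

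(c) We have $T'\in\CM_0(R)$ and $V\in\CM_+(R)$, so $U\in\CM_+(R)$. In
particular $U\neq0$. Let $e$ be an idempotent endomorphism of $U$ in
$\sCM(R)$. By (a) we have $peu=0$, so $pe=sp$ for some endomorphism $s$ of
$T'$. Complete this to an endomorphism $(r,e,s)$ of the triangle $(*)$.
Then $(1-r,1-e,1-s)$ is an endomorphism of $(*)$ too. The endomorphism ring
of $V$ is local, so after replacing $e$ by $1-e$ if necessary, we may
assume that $r$ is invertible.

We have $\delta s=r[1]\,\delta$. By the factorization property of $\delta$,
there is also an endomorphism $s'$ of $T'$ with
$\delta s'=r[1]^{-1}\delta$. Then $\delta ss'=\delta=\delta s's$. Right
minimality shows that $ss'$ and $s's$ are invertible, and hence so is $s$.
Now $r$ and $s$ are both invertible, and therefore $e$ is invertible. So
$e=1$, and $U$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
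Part (a) follows from Theorem \ref{thm-hyper}. From now on $R$ is a
complete hypersurface, and we fix an indecomposable module $V\in\CM_+(R)$.

\medskip

(b) Let $Z$ be an indecomposable MCM module. If $Z=R$, we use the sequence
$0\to\Omega V\to F\to V\to0$ given by a free cover of $V$. Suppose $Z$ is
not free. If $Z\in\CM_+(R)$, we use the split sequence with $X=Y=Z$.

This leaves the case $Z\in\CM_0(R)$. Put $T=Z\oplus Z[1]$; then
$T[1]\cong T$ by \ref{sec-hyper}(a). Form the universal extension $(*)$.
By Lemma \ref{lem-universal}(b), one of $Z$ and $Z[1]$ is a direct summand
of $T'$. So $Z$ is a direct summand of $T'[t]$ for some $t\in\{0,1\}$.
By Lemma \ref{lem-universal}(c), the objects $U[t]$ and $V[t+1]$ are
represented by indecomposable modules $X$ and $Y$ in $\CM_+(R)$. Rotating
$(*)$ gives a triangle $X\to T'[t]\to Y\to X[1]$. Its last morphism is the
class of an exact sequence
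$$0\to X\to M\to Y\to0,$$
and $M\cong T'[t]$ in $\sCM(R)$. By the Krull--Schmidt theorem, the module
$Z$ is a direct summand of $M$.

In particular, if the indecomposable modules in $\CM_+(R)$ are generated by
$b$ elements, then all indecomposable MCM modules are generated by $2b$
elements.

\medskip

(c) For $n\ge1$, let $\cS_n$ be the set of isomorphism classes of
indecomposable objects $Z$ of $\sCM(R)$ with $\m^n\sHom(Z,Z)=0$. By
\ref{sec-plus}, the union of these sets consists of the non-free
indecomposable modules in $\CM_0(R)$. It suffices to show that each
$\cS_n$ is finite. We fix $n$.

Let $G$ be the direct sum of the finitely many indecomposable modules in
$\CM_+(R)$, and let $L=\sHom(V,G)$. Call a subset of $\cS_n$
\emph{invariant} if it is a union of orbits of the suspension. The set
$\cS_n$ is itself invariant, and each orbit has at most two elements. To an
invariant subset $\cS$ we attach the $R$-submodule
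$$I(\cS)=\{g\in L\mid \sHom(Z,g)=0\text{ for all }Z\in\cS\}$$
of $L$. It contains $\m^nL$, and it is the intersection of the submodules
attached to the orbits in $\cS$. Since $L/\m^nL$ has finite length, every
non-empty invariant set $\cS$ has a non-empty \emph{finite} invariant
subset $\cD$ with $I(\cD)=I(\cS)$.

We claim that two non-empty finite invariant sets $\cD_1$ and $\cD_2$ with
$I(\cD_1)=I(\cD_2)$ cannot be disjoint. For $i=1,2$, let $T_i$ be the
direct sum of the objects in $\cD_i$, and let
$$V\xrightarrow{\ u_i\ }U_i\longrightarrow T_i'
\xrightarrow{\ \delta_i\ }V[1]$$
be the universal extension of $V$ by $T_i$. By Lemma
\ref{lem-universal}(c), $U_i$ is a direct summand of $G$, so we may regard
$u_i$ as an element of $L$. By Lemma \ref{lem-universal}(a) we have
$u_1\in I(\cD_1)=I(\cD_2)$. As $T_2'[-1]\in\add(T_2)$, this gives
$u_1[1]\,\delta_2=0$, and so $\delta_2$ factors through $\delta_1$. By
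symmetry, $\delta_1$ factors through $\delta_2$. Both morphisms are right
minimal, hence $T_1'\cong T_2'$. This object is non-zero by Lemma
\ref{lem-universal}(b), and its indecomposable summands lie in
$\cD_1\cap\cD_2$. The claim follows.

Now assume that $\cS_n$ is infinite. Among its infinite invariant subsets,
choose $\cS$ with $I(\cS)$ maximal. Let $\cD_1\subseteq\cS$ be non-empty,
finite and invariant with $I(\cD_1)=I(\cS)$. The set $\cS\setminus\cD_1$ is
infinite and invariant, and $I(\cS\setminus\cD_1)\supseteq I(\cS)$.
Maximality gives equality. Hence $\cS\setminus\cD_1$ has a non-empty finite
invariant subset $\cD_2$ with $I(\cD_2)=I(\cD_1)$. This contradicts the
claim, so $\cS_n$ is finite.
\end{proof}

\subsection{The classification}
Theorem \ref{thm-main}(b) allows us to lower the dimension by removing
squares from the equation, as G. Leuschke and R. Wiegand do for bounded CM
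type in \cite{LW1}. We first check that this process respects finite
$\CM_+$-type.

\begin{lemma}\label{lem-cover}
Let $k$ be a field of characteristic not $2$, let
$S=k[[x_0,\ldots,x_{d-1}]]$, and let $g\in S$ be non-zero of order at least
$2$. Put $R'=S/(g)$ and $R=S[[z]]/(g+z^2)$. Then $R$ is a non-isolated
singularity of finite $\CM_+$-type if and only if $R'$ is.
\end{lemma}

\begin{proof}
We have $R'=R/(z)$. For MCM modules $N$ over $R$ and $M$ over $R'$, put
$\Phi N=N/zN$ and $\Psi M=\Omega_RM$. These are MCM modules over $R'$ and
$R$, respectively. If $M$ and $N$ have no free summands, then
$$\Phi\Psi M\cong M\oplus\Omega_{R'}M,\qquad
\Psi\Phi N\cong N\oplus\Omega_RN,$$
by results of H. Kn\"orrer (\cite{Kn}; see \cite{LW3}, Chapter 8).

Clearly $\Phi$ maps $\CM_0(R)$ to $\CM_0(R')$. If $M\in\CM_0(R')$, then
$M$ has projective dimension at most $1$ at each non-maximal prime of $R$,
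so $\Psi M\in\CM_0(R)$. The Krull--Schmidt theorem now shows that every
indecomposable module in $\CM_+(R')$ is a summand of $\Phi N$ for some
indecomposable $N\in\CM_+(R)$. In the same way, every indecomposable module
in $\CM_+(R)$ is a summand of $\Psi M$ for some indecomposable
$M\in\CM_+(R')$. So one of the two sets of indecomposables is finite and
non-empty exactly when the other one is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
By Theorem \ref{thm-main}(a) and Cohen's structure theorem, we need only
consider rings $R=k[[x_0,\ldots,x_d]]/(f)$ with $d\ge1$, where $f$ is
non-zero of order at least $2$. Say that $f$ has \emph{normal form} if, in
suitable coordinates, it is a unit multiple of one of the series in the
theorem. We prove by induction on $d$ that $R$ is a non-isolated
singularity of finite $\CM_+$-type if and only if $f$ has normal form.

Let $d=1$. By \cite{KLT}, Theorem 1.6, the ring $R$ is a non-isolated
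singularity of finite $\CM_+$-type if and only if it is isomorphic to
$Q/(x^2)$ or $Q/(x^2y)$, where $Q$ is a regular local ring with regular
system of parameters $x,y$. In that case, lift the images of $x$ and $y$
in $R$ to coordinates of $k[[x_0,x_1]]$. Then $f$ divides $x^2$ or $x^2y$,
respectively. The quotient is a unit, since the order of $f$ is the
multiplicity of $R$. This settles the case $d=1$.

Let $d\ge2$. If $f$ has normal form, the assertion follows from Lemma
\ref{lem-cover} and the induction hypothesis. Conversely, let $R$ be a
non-isolated singularity of finite $\CM_+$-type. It has bounded CM type by
Theorem \ref{thm-main}(b), so $f$ has order $2$ by \ref{sec-hyper}(c).
Using Weierstrass preparation and completing the square, we may assume that
$f=g+z^2$, where $z=x_d$ and $g\in S=k[[x_0,\ldots,x_{d-1}]]$ has order at
least $2$. The singular locus of a ring of finite $\CM_+$-type has
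dimension at most $1$ (\cite{KLT}, Theorem 1.2), so $g\neq0$. By Lemma
\ref{lem-cover} and induction, we can choose coordinates of $S$ such that
$$cg=h+a_2z_2^2+\cdots+a_{d-1}z_{d-1}^2$$
for some unit $c\in S$. Write $c=a_dc_1^2$ with $a_d\in k\setminus\{0\}$
and $c_1\in S$, and put $z_d=c_1z$. Then $cf=cg+a_dz_d^2$, so $f$ has
normal form.

Finally, let $k$ be algebraically closed and let $R$ have bounded
$\CM_+$-type. By Theorem \ref{thm-main}, $R$ is a hypersurface of bounded
CM type. It does not have finite CM type, since it is not an isolated
singularity \cite{Aus}. Leuschke and Wiegand have shown that $A_\infty$ and
$D_\infty$ are the only complete hypersurfaces over $k$ of bounded but
infinite CM type (\cite{LW2} for $d=1$, and \cite{LW1} for $d\ge2$; see
also \cite{LW3}, Chapter 17). So $R$ is one of the rings in the list.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

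\section{Concluding remarks and open questions}

\subsection{}\label{sec-converse}
The converse of Theorem \ref{thm-main}(c) cannot hold without a hypothesis
on the residue field. Let $k$ be countable and $R=k[[x,y]]/(x^3)$. We saw
in \ref{sec-examples} that $R$ does not have finite $\CM_+$-type. On the
other hand, an MCM module $M$ embeds in $M[y^{-1}]$, which is a module over
$k((y))[x]/(x^3)$. So $M[y^{-1}]\cong P[y^{-1}]$, where $P$ is a finite
direct sum of modules $R/(x^i)$. After multiplying by a power of $y$, we
may assume that $y^nP\subseteq M\subseteq P$ for some $n$. There are
countably many pairs $(P,n)$. For each of them, the module $P/y^nP$ is
countable and noetherian, so it has only countably many submodules. Hence
$R$ has countable CM type.

\subsection{}
Question 3.8 of \cite{KLT} asks whether finite $\CM_+$-type forces the
category of MCM modules to have dimension at most $1$. This means that all
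MCM modules can be obtained from a single one by syzygies, direct sums,
direct summands and one extension. For complete Gorenstein rings which are
not isolated singularities, Theorem \ref{thm-main}(b) gives a positive
answer: one takes the direct sum of the indecomposable modules in
$\CM_+(R)$.

\subsection{}
Let $R$ be as in Theorem \ref{thm-main}(b), of characteristic $2$ or of
mixed characteristic, and let $d\ge2$. By \ref{sec-hyper}(c), $R$ is a
hypersurface of multiplicity $2$. We have not determined which equations
occur. Nor do we know whether bounded $\CM_+$-type implies finite
$\CM_+$-type for these rings.

\subsection{}
Theorem \ref{thm-main}(a) fails for Cohen--Macaulay rings which are not
Gorenstein. The non-reduced curve $\mathbb{C}[[x,y,z]]/(xy,yz,z^2)$ has
bounded CM type \cite{LW2} and is not a hypersurface. One may still ask
whether part (c) holds for all complete Cohen--Macaulay local rings which
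are not isolated singularities. Our proof does not extend to this case. It
uses the triangulated structure of the stable category, and it depends on
the periodicity of the modules in $\CM_0(R)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
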